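\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\supp}{supp}

\title[The square-free Chebotar\"ev conjecture is false]{The square-free Chebotar\"ev conjecture\\ on principal minors of Fourier matrices is false}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chebotar\"ev's theorem says that every minor of a Fourier matrix of prime order is nonzero. Cabrelli, Molter and Negreira, and independently Caragea and Lee, conjectured that every \emph{principal} minor of a Fourier matrix of \emph{square-free} order is nonzero. We disprove this with a counterexample of order $31395=3\cdot5\cdot7\cdot13\cdot23$ that can be checked by hand. We then show that excluding small primes does not repair the conjecture: there are counterexamples with a bounded number of prime factors, all arbitrarily large. In the positive direction, we prove the conjecture for minors of size at most $k$ when all prime factors of the order exceed $k^{k/2}$, and for all index sets invariant under multiplication by units.
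\end{abstract}

\maketitle

\section{Introduction}

Let $\Z_N=\Z/N\Z$, and let $\F_N=(e^{2\pi ixy/N})_{x,y\in\Z_N}$ be the Fourier matrix. For $A\subseteq\Z_N$, let $\F_N[A]$ be the principal submatrix with rows and columns in $A$.

Chebotar\"ev proved that all minors of $\F_N$ are nonzero when $N$ is prime (see \cite{SL,Fr}). This theorem gives Tao's uncertainty principle \cite{Tao}, and the theorem of Lawrence, Pfander and Walnut \cite{LPW} that Gabor frames in general linear position exist in prime dimensions. It fails for every composite $N$. Malikiosis \cite{Ma} extended the Gabor theorem to all dimensions by an argument that needs only Vandermonde minors. That left open what should replace Chebotar\"ev's theorem itself in composite dimensions. The proposed answer was the following.

\begin{conj}[Cabrelli--Molter--Negreira \cite{CMN}; Caragea--Lee \cite{CL}]
If $N$ is square-free, then every principal minor of $\F_N$ is nonzero.
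\end{conj}

Equivalently, no nonzero function on a cyclic group of square-free order has support disjoint from that of its Fourier transform; see \cite{Z2} for this formulation. The hypothesis is needed, since $\F_N[\{0,N/p\}]$ is singular when $p^2\mid N$. The conjecture arose independently in the study of woven bases and of exponential Riesz bases.

\subsection*{Previous results}
Caragea and Lee \cite{CL} proved the conjecture for minors of sizes $2$ and $3$. Loukaki \cite{Lo}, Zhou \cite{Z1}, and Emmrich and Kunis \cite{EK} obtained cases in which $N$ is a product of two primes, one large in terms of the other. Caragea, Lee, Malikiosis and Pfander \cite{CLMP} proved it for square-free $N$ of the form $2p$, $3p$, $5p$, $6p$ or $7p$ with $p$ prime. They also proved it for $N=p_1\cdots p_r$ whenever
\begin{equation}\label{eq:growth}
p_{j+1}>(P_j/2)^{P_j\varphi(P_j)/4},\qquad P_j=p_1\cdots p_j\qquad(1\le j<r).
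\end{equation}
In 2026, Gu, Zhou and Wang \cite{GZW} settled $N=70$ and $N=143$, and Wang and Zhang \cite{WZ} settled $N=10p$ for $p\notin\{2,5,11\}$. The orders $11p$, with finitely many explicit exceptions, are treated in \cite{EP}.

\subsection*{New results}
We show that the conjecture is false. For $q\in\{115,7,13,3\}$, define disjoint sets $X_q^0,X_q^1\subseteq\Z_q$ by
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccc}
q&115&7&13&3\\\hline
X_q^0&\{0\}&\{1,2,4\}&\{0\}&\{0\}\\
X_q^1&\Z_{115}^\times&\{0,3,5,6\}&\Z_{13}^\times&\Z_3^\times
\end{array}
\]
Identify $\Z_{31395}$ with $\Z_{115}\times\Z_7\times\Z_{13}\times\Z_3$ by reduction. For a binary word $b=b_1b_2b_3b_4$, put
$X_b=X_{115}^{b_1}\times X_7^{b_2}\times X_{13}^{b_3}\times X_3^{b_4}$.

\begin{mainthm}\label{thm:A}
Let $N_0=31395=3\cdot5\cdot7\cdot13\cdot23$ and
\[
A_*=X_{1010}\cup X_{1100}\cup X_{1000}\cup X_{0110}\cup X_{0010}\cup X_{0100}\cup X_{0001}.
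\]
Then $|A_*|=3878$ and $\det\F_{N_0}[A_*]=0$. There is a null vector with entries in $\Q(\sqrt{-7})$.
\end{mainthm}

\begin{cor}\label{cor:A}
\begin{enumerate}
\item[(i)] The conjecture fails for every square-free multiple $N$ of $N_0$, hence for a positive proportion of the square-free integers. If also $N\ge8N_0$, then $\F_N$ has a vanishing principal minor of every size from $3878$ to $N-3878$.
\item[(ii)] A function on $\Z_{N_0}$ is not determined by its values off $A_*$ together with the values of its Fourier transform on $A_*$.
\item[(iii)] The exponentials $e^{2\pi int}$ with $n\bmod N_0\in A_*$ are incomplete in
$L^2\bigl(\bigcup_{a\in A_*}[\frac a{N_0},\frac{a+1}{N_0})\bigr)$.
\end{enumerate}
\end{cor}

Parts (ii) and (iii) show that the weaving and Riesz basis properties that motivated the conjecture both fail. One might suspect an accident among small primes. The next theorem rules this out.

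\begin{mainthm}\label{thm:B}
There is an absolute constant $K$ with the following property. For every $y$ there is a square-free $N$ with at most $K$ prime factors, all greater than $y$, such that $\F_N$ has a vanishing principal minor.
\end{mainthm}

Thus there are infinitely many pairwise coprime counterexamples. Moreover, the growth condition \eqref{eq:growth} cannot be replaced by any lower bound on the primes that depends only on their number.

Finally, we prove two statements that do hold for all square-free orders.

\begin{mainthm}\label{thm:C}
Let $N$ be square-free.
\begin{enumerate}
\item[(i)] If $\F_N$ has a vanishing principal minor of size at most $k$, then so does $\F_{N'}$, where $N'$ is the product of the primes $p\mid N$ with $p\le k^{k/2}$. In particular, if all prime factors of $N$ exceed $k^{k/2}$, then all principal minors of size at most $k$ are nonzero.
\item[(ii)] If $A\subseteq\Z_N$ is invariant under multiplication by $\Z_N^\times$, then $\det\F_N[A]\ne0$. Consequently, no principal submatrix of $\F_N$ has a nonzero rational null vector.
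\end{enumerate}
\end{mainthm}

By (i), the sizes of the minors in Theorem~\ref{thm:B} must tend to infinity with $y$. By (ii), the field in Theorem~\ref{thm:A} has the smallest possible degree. We do not determine the smallest counterexample, and we do not decide the conjecture for orders with two, three or four prime factors.

\subsection*{Method}
On functions that are constant on $\Z_n\setminus\{0\}$, the Fourier transform acts by the matrix
$\left(\begin{smallmatrix}1&n-1\\1&-1\end{smallmatrix}\right)$.
A parity argument shows that tensor products of these matrices over distinct primes have no vanishing principal minor. However, for a prime $p\equiv3\pmod4$, the partition of $\Z_p$ into the nonzero squares and their complement gives the same matrix with $n$ replaced by $4p/(p+1)$. For example, $\Z_7$ can imitate a group of order $7/2$. When $p\equiv7\pmod8$, this escapes the parity obstruction.

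Section~\ref{sec:A} verifies Theorem~\ref{thm:A} directly. Section~\ref{sec:calc} develops a calculus, similar to series and parallel composition of networks, that turns identities between rational numbers into vanishing minors. Section~\ref{sec:B} combines it with Brun's sieve to prove Theorem~\ref{thm:B}. Section~\ref{sec:C} proves Theorem~\ref{thm:C}.

\section{Preliminaries}

Given a primitive $n$th root of unity $\zeta$ and a function $f\colon\Z_n\to\C$, write
\[
\wh f(y)=\sum_{x\in\Z_n}f(x)\zeta^{xy}.
\]
Call $A\subseteq\Z_n$ \emph{singular} if $\det(\zeta^{xy})_{x,y\in A}=0$; the empty determinant is $1$. All primitive $n$th roots of unity are Galois conjugate, so this notion does not depend on $\zeta$.

A set $A$ is singular exactly when some $f\ne0$ satisfies $\supp f\subseteq A$ and $\wh f=0$ on $A$. In particular, if $f\ne0$ and $f\wh f=0$ pointwise, then $\supp f$ is singular. The complement of a singular set is singular, because the transform of $\overline{\wh f}$ is $n\overline f$.

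If $n=n_1\cdots n_k$ with pairwise coprime factors, we identify $\Z_n$ with $\prod_i\Z_{n_i}$ by reduction. We can write $\zeta=\prod_i\zeta_{n_i}$, where $\zeta_{n_i}$ is a primitive $n_i$th root of unity. Using these roots on the factors, the transform of $f_1\otimes\dots\otimes f_k$ is $\wh f_1\otimes\dots\otimes\wh f_k$.

\section{The counterexample}\label{sec:A}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The seven sets in the definition of $A_*$ are disjoint. Their sizes are $3168$, $352$, $264$, $48$, $36$, $4$ and $6$, with sum $3878$.

Consider the following matrices, with rows and columns indexed by $\{0,1\}$:
\[
M_{115}=\begin{pmatrix}1&88\\1&1\end{pmatrix},\quad
M_{7}=\begin{pmatrix}1&5/2\\1&-1\end{pmatrix},\quad
M_{13}=\begin{pmatrix}1&12\\1&-1\end{pmatrix},\quad
M_{3}=\begin{pmatrix}1&2\\1&-1\end{pmatrix}.
\]
We claim that for each $q$ there are nowhere vanishing functions $\phi_q,\psi_q$ on $\Z_q$ with
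\begin{equation}\label{eq:local}
\bigl(\phi_q\one_{X_q^j}\bigr)^{\wedge}(y)=M_q(i,j)\,\psi_q(y)
\qquad\text{for }y\in X_q^i,\quad i,j\in\{0,1\}.
\end{equation}

For $q=3,13,115$, take $\phi_q=\psi_q=1$. The transform of $\one_{\{0\}}$ is $1$. For a prime $p$, the transform of $\one_{\Z_p^\times}$ is $p-1$ at $0$ and $-1$ elsewhere. Hence the transform of $\one_{\Z_{115}^\times}=\one_{\Z_5^\times}\otimes\one_{\Z_{23}^\times}$ is $88$ at $0$ and $1$ on $\Z_{115}^\times$. This proves \eqref{eq:local} for these three moduli.

For $q=7$, let $S=\{1,2,4\}$, $\eta=\zeta_7+\zeta_7^2+\zeta_7^4$ and $\gamma=\wh{\one_S}$. Then $\gamma(0)=3$, $\gamma=\eta$ on $S$, and $\gamma=\bar\eta$ on $\{3,5,6\}$. Every nonzero residue is a difference of two elements of $S$ in exactly one way, so $\eta\bar\eta=3-1=2$. Also $\eta+\bar\eta=-1$, so $\eta\in\Q(\sqrt{-7})$. Put
\[
\phi_7=\bar\gamma,\qquad\psi_7=\bar\eta\gamma.
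\]
The transform of $\phi_7\one_S=\bar\eta\one_S$ is $\psi_7$, which gives the first column of $M_7$. By Fourier inversion, $\wh{\phi_7}=7\cdot\one_S$. So the transform of $\phi_7\one_{\Z_7\setminus S}$ is $7\cdot\one_S-\psi_7$. Since $\psi_7=2$ on $S$, this equals $\frac52\psi_7$ on $S$ and $-\psi_7$ off $S$. This proves the claim.

Let $B=(1010,1100,1000,0110,0010,0100,0001)$ and $M=M_{115}\otimes M_7\otimes M_{13}\otimes M_3$. For integers $c_b$, put
\[
f(x)=\phi_7(x\bmod7)\sum_{b\in B}c_b\one_{X_b}(x).
\]
Taking tensor products in \eqref{eq:local} gives
\[
\wh f(y)=\psi_7(y\bmod7)\sum_{b\in B}M(a,b)\,c_b\qquad\text{for }y\in X_a.
\]
It remains to find a nonzero null vector of $(M(a,b))_{a,b\in B}$. Here are the matrix and the vector:
\[
\begin{pmatrix}
-1&5/2&1&-5/2&-1&5/2&2\\
12&-1&1&-12&12&-1&2\\
12&5/2&1&30&12&5/2&2\\
-88&-88&88&1&-1&-1&2\\
-88&220&88&-5/2&-1&5/2&2\\
1056&-88&88&-12&12&-1&2\\
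1056&220&88&30&12&5/2&-1
\end{pmatrix}
\begin{pmatrix}7\\26\\-58\\174\\-442\\-2114\\2639\end{pmatrix}=0.
\]
With these coefficients, $f$ has support $A_*$ and values in $\Q(\sqrt{-7})$, and $\wh f$ vanishes on $A_*$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:A}]
(i) Write $N=N_0m$. Let $A\subseteq\Z_{N_0}$ be singular, with null vector $f$. Then $f\otimes\one_{\{0\}}$ is supported in $A\times\{0\}$, and its transform vanishes on $A\times\Z_m$. So every set between $A\times\{0\}$ and $A\times\Z_m$ is singular. (That counterexamples would pass to multiples was noted in \cite{WZ,Z2}.)

Taking $A=A_*$ gives all sizes in $[3878,\,3878m]$. Taking the complement of $A_*$ gives all sizes in $[27517,\,27517m]$. Complements of the sets in the first family give all sizes in $[27517m,\,N-3878]$. For $m\ge8$ these three intervals cover $[3878,\,N-3878]$.

(ii) The function $f$ of Theorem~\ref{thm:A} has the same samples as the zero function.

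(iii) Take this $f$ with $\zeta=e^{2\pi i/N_0}$, and let $g=f(a)$ on $[a/N_0,(a+1)/N_0)$ for $0\le a<N_0$. Then
\[
\int_0^1g(t)e^{2\pi int}\,dt=\wh f(n)\int_0^{1/N_0}e^{2\pi int}\,dt,
\]
which vanishes when $n\bmod N_0\in A_*$. So $\bar g\neq0$ is orthogonal to the whole system.
\end{proof}

\section{A calculus for vanishing minors}\label{sec:calc}

We study functions whose support meets the support of their transform only in a prescribed set. The overlap is recorded by a single number.

\begin{defn}
A \emph{cell of value $\rho$} on $\Z_n$ is a triple $(P,e,u)$, consisting of a nonempty set $P\subseteq\Z_n$ and functions $e,u\colon\Z_n\to\C$, such that
\begin{enumerate}
\item[(C1)] $e=0$ off $P$, and $\wh e=1$ on $P$;
\item[(C2)] $u=\rho e$ and $\wh u=1$ on $P$;
\item[(C3)] $u\wh u=0$ off $P$.
\end{enumerate}
Let $R(n)$ be the set of $\rho\in\Q$ such that a cell of value $\rho$ exists on $\Z_n$ for every choice of the primitive root $\zeta$.
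\end{defn}

\begin{lemma}\label{lem:seed}
\begin{enumerate}
\item[(a)] If $0\in R(n)$, then $\F_n$ has a vanishing principal minor.
\item[(b)] For every $n$, we have $1/n\in R(n)$.
\item[(c)] For every prime $p\equiv3\pmod4$, we have $(p+1)/(4p)\in R(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In a cell of value $0$ we have $u\wh u=0$ everywhere, and $u\ne0$ because $\wh u=1$ on $P$. So $\supp u$ is singular, which proves (a).

Suppose that $P\neq\varnothing$ and that $\wh{\one_P}$ equals a constant $\lambda\ne0$ on $P$. Put $e=\one_P/\lambda$, and define $u$ by $\wh u=\one_P$. By inversion, on $P$ we have $u=\bar\lambda/n=(|\lambda|^2/n)\,e$. Thus $(P,e,u)$ is a cell of value $|\lambda|^2/n$.

For (b), take $P=\{0\}$. For (c), take $P$ to be the set of nonzero squares in $\Z_p$. The quadratic Gauss sum gives $\lambda=(-1\pm i\sqrt p)/2$, so $|\lambda|^2=(p+1)/4$.
\end{proof}

Define two operations on rational numbers, the second only when $\rho+\sigma\ne1$:
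\[
\rho\oplus\sigma=\rho+\sigma-1,\qquad
\rho\star\sigma=\frac{\rho\sigma}{\rho+\sigma-1}.
\]

\begin{lemma}\label{lem:ops}
Let $n_1,\dots,n_k$ be pairwise coprime with product $n$, and let $\rho_i\in R(n_i)$. Then $R(n)$ contains
\begin{enumerate}
\item[(a)] $\prod_i\rho_i$;
\item[(b)] $\prod_i\rho_i-\prod_i(\rho_i-1)$, which for $k=2$ is $\rho_1\oplus\rho_2$;
\item[(c)] $\rho_1\star\rho_2$, if $k=2$ and $\rho_1+\rho_2\ne1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(P_i,e_i,u_i)$ be a cell of value $\rho_i$ on $\Z_{n_i}$. In all three cases take $P=\prod_iP_i$ and $e=\bigotimes_ie_i$. Then (C1) holds.

(a) Take $u=\bigotimes_iu_i$. Condition (C2) is immediate. If $x\notin P$, then $x_j\notin P_j$ for some $j$, and $u(x)\wh u(x)$ has the factor $u_j(x_j)\wh u_j(x_j)=0$.

(b) Put $h_i=u_i-e_i$. Off $P_i$ we have $h_i=u_i$. On $P_i$ we have $h_i=(\rho_i-1)e_i$ and $\wh h_i=0$. Take
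\[
u=\bigotimes_iu_i-\bigotimes_ih_i.
\]
Then (C2) holds with the stated value. Now let $x\notin P$. If $x_i\notin P_i$ for all $i$, then $u(x)=0$. Otherwise there are $i,j$ with $x_i\in P_i$ and $x_j\notin P_j$. Since $h_j(x_j)=u_j(x_j)$, the number $u(x)$ has the factor $u_j(x_j)$. Since $\wh h_i(x_i)=0$, we have $\wh u(x)=\prod_l\wh u_l(x_l)$, which has the factor $\wh u_j(x_j)$. Hence $u(x)\wh u(x)=0$.

(c) Put $g_i=u_i-\rho_ie_i$. Off $P_i$ we have $g_i=u_i$. On $P_i$ we have $g_i=0$ and $\wh g_i=1-\rho_i$. Take
\[
u=\frac{\rho_1\rho_2\,e_1\otimes e_2-g_1\otimes g_2}{\rho_1+\rho_2-1}.
\]
Condition (C2) holds because $\rho_1\rho_2-(1-\rho_1)(1-\rho_2)=\rho_1+\rho_2-1$. Suppose that $x\notin P$ and $u(x)\ne0$. Then $g_1(x_1)g_2(x_2)\ne0$. So for both $i$ we have $x_i\notin P_i$ and $u_i(x_i)\ne0$, and therefore $\wh u_i(x_i)=0$. It follows that $\wh g_i(x_i)=-\rho_i\wh e_i(x_i)$ for both $i$, whence $\wh u(x)=0$.
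\end{proof}

\begin{example}
Theorem~\ref{thm:A} comes from the following identities. First,
$\frac15\star\frac1{23}=-\frac1{87}$ lies in $R(115)$. Next, Lemma~\ref{lem:ops}(b), applied to this value and to $\frac27\in R(7)$ and $\frac1{13}\in R(13)$, gives
\[
\frac{-2+88\cdot5\cdot12}{87\cdot7\cdot13}=\frac{5278}{7917}=\frac23\in R(115\cdot7\cdot13).
\]
Finally, $\frac23\oplus\frac13=0\in R(31395)$.
\end{example}

\begin{example}
We have $\frac27\star\frac12=-\frac23$ and $\bigl(\frac15\star\frac1{13}\bigr)\oplus\frac1{47}=-1$. The product of these values is $\frac23$, and $\frac23\oplus\frac13=0$. So $128310=2\cdot3\cdot5\cdot7\cdot13\cdot47$ is another counterexample.
\end{example}

\section{Counterexamples without small prime factors}\label{sec:B}

Call a set $\mathcal S\subseteq\Q$ \emph{attainable} if there is a constant $K$ with the following property. For every $\rho\in\mathcal S$ and every integer $D\ge1$, there is a square-free $n$, coprime to $D$ and with at most $K$ prime factors, such that $\rho\in R(n)$. We prove the following.

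\begin{thm}\label{thm:univ}
The set $\Q$ of all rational numbers is attainable.
\end{thm}

Theorem~\ref{thm:B} follows from Lemma~\ref{lem:seed}(a), on taking $\rho=0$ and letting $D$ be the product of the primes up to $y$.

We use Brun's sieve in the following standard form, a special case of the fundamental lemma \cite[Theorem~2.5]{HR}.

\begin{quote}
There are absolute constants $s,c>0$ with the following property. Suppose $G\in\Z[t]$ has at most $\min(2,\ell-1)$ roots modulo every prime $\ell$. Then, for all sufficiently large $X$, there are at least $cX/(\log X)^2$ integers $1\le t\le X$ such that $G(t)$ has no prime factor below $X^{1/s}$.
\end{quote}

\begin{lemma}\label{lem:sieve}
There is an absolute constant $K_0$ with the following property. Let $a\ge1$ and $b\ne0$ be coprime integers with $a+b$ odd, and let $D\ge1$. Then there is an integer $t>|b|$ such that $t(at+b)$ is square-free, is coprime to $D$, and has at most $K_0$ prime factors.
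\end{lemma}

\begin{proof}
The polynomial $G(t)=t(at+b)$ has at most two roots modulo every prime, and $G(1)$ is odd. So the sieve applies. Take $X$ so large that $z=X^{1/s}$ exceeds $a$, $|b|$ and $D$, and consider the $t\le X$ for which $G(t)$ has no prime factor below $z$. For these $t$, the numbers $t$ and $at+b$ are coprime to $D$. They are also coprime to each other, since a common prime factor would divide $b$.

The number of $t$ with $|b|<t\le X$ for which $t$ or $at+b$ is divisible by the square of a prime $\ell\ge z$ is at most
\[
\sum_{z\le\ell\le\sqrt{aX+|b|}}2\Bigl(\frac X{\ell^2}+1\Bigr)
=O_{a,b}\Bigl(\frac Xz+\sqrt X\Bigr)=o\Bigl(\frac X{(\log X)^2}\Bigr).
\]
So for large $X$, some $t>|b|$ provided by the sieve has $G(t)$ square-free. Since $0<G(t)\le X^3$ for large $X$, this value has at most $3s$ prime factors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:univ}]
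Finite unions of attainable sets are attainable. If $\mathcal S$ and $\mathcal T$ are attainable, then so is the set of all $\rho\sigma$, $\rho\oplus\sigma$ and (where defined) $\rho\star\sigma$, with $\rho\in\mathcal S$ and $\sigma\in\mathcal T$. To see this, choose a modulus $n$ for $\rho$ coprime to $D$, then a modulus for $\sigma$ coprime to $Dn$, and apply Lemma~\ref{lem:ops}. In the same way, whenever a value occurs several times in a formula below, each occurrence gets a new modulus, coprime to $D$ and to all moduli already chosen.

\smallskip
\emph{Step 1: the set $\{-1\}$ is attainable.}
Choose an odd prime $q\nmid D$. By Lemma~\ref{lem:sieve} with $a=q-1$ and $b=-q$, there are positive integers $t$ and $r=qt-q-t$ such that $tr$ is square-free, is coprime to $qD$, and has at most $K_0$ prime factors. By Lemmas~\ref{lem:seed}(b) and~\ref{lem:ops},
\[
\Bigl(\frac1q\star\frac1t\Bigr)\oplus\frac1r=\Bigl(-\frac1r\Bigr)\oplus\frac1r=-1\in R(qtr).
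\]

\emph{Step 2: inversion.}
For $\rho\ne0$ we have the identity
\begin{equation}\label{eq:J}
J(\rho):=\frac2\rho-1=(-1)\star\Bigl((-1)\cdot\bigl(\rho\oplus(-1)\bigr)\Bigr).
\end{equation}
By Step 1, we can therefore pass from $\rho$ to $J(\rho)$ by adding a bounded number of primes to the modulus, and these primes can avoid any given finite set. In particular, $J$ maps attainable sets of nonzero numbers to attainable sets.

\smallskip
\emph{Step 3: the set of odd integers is attainable.}
Let $b\ne0$ be even. By Lemma~\ref{lem:sieve} with $a=1$, choose $t>|b|$ such that $t(t+b)$ is square-free, is coprime to $D$, and has at most $K_0$ prime factors. Start from $1/t\in R(t)$ and $1/(t+b)\in R(t+b)$, and form
\[
J\Bigl(\frac1{t+b}\Bigr)\oplus\Bigl((-1)\cdot J\Bigl(\frac1t\Bigr)\Bigr)
=(2t+2b-1)+(1-2t)-1=2b-1.
\]
By \eqref{eq:J}, this uses the moduli $t$ and $t+b$ and seven copies of $-1$. So the number of primes is bounded independently of $b$ and $D$. Together with Step 1, this covers all integers congruent to $3$ modulo $4$. Multiplication by $-1$ gives the other odd integers.

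\smallskip
\emph{Step 4: the set $\mathcal U$ of quotients of two odd integers is attainable.}
For odd integers $a$ and $b$,
\[
\bigl(a\cdot J(b)\bigr)\oplus(a+2)=\frac{b+2a}{b}.
\]
By Steps 2 and 3, these numbers form an attainable set. Given odd integers $b$ and $d$, one of the numbers $a=(\pm d-b)/2$ is odd. So the set contains $d/b$ or $-d/b$, and we multiply by $-1$ if necessary.

\smallskip
\emph{Step 5: all rational numbers.}
Suppose that $\rho$ has even numerator and odd denominator; this includes $\rho=0$. By Dirichlet's theorem there is a prime $p\equiv7\pmod8$ with $p\nmid D$. The number $\theta=(p+1)/(4p)$ lies in $R(p)$ by Lemma~\ref{lem:seed}(c). In lowest terms it too has even numerator and odd denominator, so $\rho+1-\theta\in\mathcal U$. Choose a modulus for $\rho+1-\theta$ coprime to $pD$, as in Step 4. The identity
\[
\rho=\theta\oplus(\rho+1-\theta)
\]
then realizes $\rho$ with one more prime. Hence the rationals with odd denominator form an attainable set.

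Finally, if $\rho$ has even denominator in lowest terms, then $\sigma=2/(\rho+1)$ is nonzero and has odd denominator, and $\rho=J(\sigma)$. Step 2 completes the proof.
\end{proof}

\section{What remains true}\label{sec:C}

\subsection{Minors of bounded size}
The next lemma is essentially the lifting argument of \cite{CLMP}, in the form given in \cite[Lemma~4.1]{WZ}. We include a short proof that follows Frenkel's proof of Chebotar\"ev's theorem \cite{Fr}.

\begin{lemma}\label{lem:lift}
Let $p\nmid m$ be prime, and let $A\subseteq\Z_p\times\Z_m$ be singular. For $a\in\Z_m$ and $j\ge0$, put
\[
c_a=\#\{x:(x,a)\in A\},\qquad A_j=\{a:c_a>j\},\qquad d_j=\det(\zeta_m^{ab})_{a,b\in A_j}.
\]
Then every prime ideal $\mathfrak p$ of $\Z[\zeta_m]$ above $p$ contains some $d_j$.
\end{lemma}

\begin{proof}
We first recall a standard fact. In characteristic $p$, a nonzero polynomial of degree less than $p$ with at most $c$ terms vanishes at $1$ to order less than $c$. Otherwise, applying $(X\frac d{dX})^i$ for $0\le i<c$ and setting $X=1$ gives a Vandermonde system for the coefficients. Its nodes are distinct modulo $p$, so all coefficients vanish.

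Let $\mathcal O$ be the localization of $\Z[\zeta_{pm}]$ at a prime above $\mathfrak p$. It is a discrete valuation ring. In this proof a bar denotes reduction to its residue field, in which $\bar\zeta_p=1$. Choose $f$ with values in $\mathcal O$ such that $\bar f\ne0$, $\supp f\subseteq A$, and $\wh f=0$ on $A$. Put
\[
f_a(X)=\sum_{x=0}^{p-1}f(x,a)X^x,\qquad g_b(X)=\sum_{a\in\Z_m}\zeta_m^{ab}f_a(X).
\]
Since $g_b(\zeta_p^y)=\wh f(y,b)$, the polynomial $g_b$ vanishes at $c_b$ distinct $p$th roots of unity. Hence $(X-1)^{c_b}$ divides $\bar g_b$.

Let $j$ be the least order of vanishing at $1$ among the nonzero $\bar f_a$, and let $v_a$ be the coefficient of $(X-1)^j$ in $\bar f_a$. Then $v\ne0$, and $v$ is supported in $A_j$ by the first paragraph. For $b\in A_j$, the coefficient of $(X-1)^j$ in $\bar g_b$ is zero, that is, $\sum_a\bar\zeta_m^{\,ab}v_a=0$. Therefore $\bar d_j=0$.
\end{proof}

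\begin{proof}[Proof of Theorem~\ref{thm:C}\textup{(i)}]
Let $A\subseteq\Z_N$ be singular with $|A|\le k$, and suppose that $N=pm$ with a prime $p>k^{k/2}$. In the notation of Lemma~\ref{lem:lift}, the product $\Pi=\prod_jd_j$ lies in every prime ideal of $\Z[\zeta_m]$ above $p$. Since $p$ is unramified in $\Q(\zeta_m)$, the number $\Pi/p$ is an algebraic integer.

We have $\sum_j|A_j|=|A|\le k$. By Hadamard's inequality, every conjugate of $\Pi$ has absolute value at most
\[
\prod_j k^{|A_j|/2}\le k^{k/2}<p.
\]
So the norm of $\Pi/p$ is an integer of absolute value less than $1$, and $\Pi=0$. Thus some $A_j\subseteq\Z_m$ is singular, and $|A_j|\le k$. Repeating this step removes all prime factors greater than $k^{k/2}$. The last assertion follows because $\F_1=(1)$.
\end{proof}

\subsection{The parity obstruction}

\begin{proof}[Proof of Theorem~\ref{thm:C}\textup{(ii)}]
Suppose that $A$ is singular and invariant under $\Z_N^\times$. This group acts by dilations on the nonzero space of functions $f$ with $\supp f\subseteq A$ and $\wh f=0$ on $A$. So the space contains some $f\ne0$ with $f(tx)=\chi(t)f(x)$ for all $t\in\Z_N^\times$, where $\chi=\prod_{p\mid N}\chi_p$ is a character.

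Let $n$ be the product of the primes $p\mid N$ for which $\chi_p$ is trivial. Extend each of the other $\chi_p$ by $\chi_p(0)=0$. Then
\[
f=h\otimes\bigotimes_{p\mid N/n}\chi_p,
\]
where $h\ne0$ is a function on $\Z_n$ invariant under $\Z_n^\times$. The Gauss sums $\wh{\chi_p}(1)$ are nonzero, so $f\wh f=0$ implies $h\wh h=0$.

Both $h(x)$ and $\wh h(x)$ depend only on the set $I$ of primes $p\mid n$ with $x\not\equiv0\pmod p$. Viewing them as vectors indexed by these sets, we have
\[
\wh h=L_nh,\qquad L_n=\bigotimes_{p\mid n}\begin{pmatrix}1&p-1\\1&-1\end{pmatrix}.
\]
So a principal submatrix of the integer matrix $L_n$ is singular. Replacing $h$ by a primitive integer null vector of that submatrix, we may assume that $h$ is integral, that $h\not\equiv0\pmod2$, and that $h\cdot L_nh=0$ entrywise.

For odd square-free $m$, the entry $L_m(I,I')$ is odd exactly when $I'\subseteq I$. This gives the following fact.
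\begin{itemize}
\item[($*$)] If $v$ is an integer vector with an odd entry, then there is a set $I$ such that $v(I)$ and $(L_mv)(I)$ are both odd.
\end{itemize}
Indeed, take $I$ minimal under inclusion with $v(I)$ odd. If $n$ is odd, then $(*)$ contradicts $h\cdot L_nh=0$.

If $n=2m$, write $h=(h_0,h_1)$ according to the residue modulo $2$. Then, entrywise,
\begin{equation}\label{eq:even}
h_0\cdot L_m(h_0+h_1)=0,\qquad h_1\cdot L_m(h_0-h_1)=0.
\end{equation}
Suppose first that $h_0+h_1$ has an odd entry, and apply $(*)$ to it. At the resulting $I$, both $L_m(h_0+h_1)$ and $L_m(h_0-h_1)$ are odd. So \eqref{eq:even} gives $h_0(I)=h_1(I)=0$, although $h_0(I)+h_1(I)$ is odd.

Otherwise $h_0\equiv h_1\not\equiv0\pmod2$, and we apply $(*)$ to $h_0$. At the resulting $I$, both $h_0$ and $h_1$ are nonzero. So $L_m(h_0+h_1)$ and $L_m(h_0-h_1)$ vanish at $I$, by \eqref{eq:even}. Then $(L_mh_0)(I)=0$, although this number is odd. Both cases are contradictory, so $\det\F_N[A]\ne0$.

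Finally, let $f$ be a rational null vector of a principal submatrix of $\F_N$, extended by zero. For $t\in\Z_N^\times$, the number $\wh f(ty)$ is a Galois conjugate of $\wh f(y)$. So the zero set of $\wh f$ is invariant under $\Z_N^\times$, and it contains $\supp f$. We have just shown that such a set is not singular. Hence $f=0$.
\end{proof}

\end{document}
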